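\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\bp}{\bar p}
\newcommand{\tY}{\widetilde Y}
\newcommand{\tV}{\widetilde V}
\newcommand{\err}{\mathfrak e}
\DeclareMathOperator{\dv}{div}

\title{Hydrodynamic limit and propagation of chaos for Brownian particles reflecting from a Newtonian membrane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
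Barnes proved that Brownian particles on a line, pushing one Newtonian barrier through their local times, converge to a heat equation with a free boundary. We prove a hydrodynamic limit in every dimension $d\ge2$, where the barrier is a vibrating membrane with a growing number of degrees of freedom. The limit is the heat equation in an insulated moving domain whose boundary solves a wave equation forced by the density. The only upper restriction on the number of degrees of freedom is that the thermal fluctuations of the height vanish. The slope of the membrane may diverge. We obtain a rate of convergence in relative entropy and propagation of chaos on path space, for as long as the limit is regular. In the plane we show that the limit is regular for all time, with no smallness assumption.
\end{abstract}

\noindent\emph{MSC:} 60K35, 60J55, 35R35.\\
\emph{Keywords:} hydrodynamic limit, propagation of chaos, reflected diffusions, inert drift, relative entropy, free boundary problems.

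\section{Introduction}

\subsection{Description of the model}

Place $n$ Brownian particles above an elastic membrane in $d\ge2$ dimensions. Each particle reflects normally from the membrane and gives it an impulse at the point of contact, in proportion to the local time of contact. The impulses travel along the membrane as waves. In this way every particle changes the domain, and the direction of reflection, of all the others.

Let $\T=\R^{d-1}/\mathbb Z^{d-1}$ and write $x=(z,r)\in\T\times\R$. For a function $Y$ on $\T$ put
\[
D(Y)=\{(z,r):r>Y(z)\},\qquad N_Y(z)=(-\nabla Y(z),1).
\]
Let $E_m$ be the space of real trigonometric polynomials of degree at most $m$ in each variable, and let $\Pi$ be the $L^2$ projection onto $E_m$. An element of $E_m$ interpolates the heights of $(2m+1)^{d-1}$ equal masses on a grid. The membrane has height $Y(t)\in E_m$ and velocity $V(t)\in E_m$. Fix an impulse constant $K>0$ and independent $d$-dimensional Brownian motions $B_1,\dots,B_n$. The particles $X_i=(Z_i,R_i)$ and the membrane solve
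\begin{equation}\label{sys}
\begin{aligned}
&dX_i=dB_i+N_Y(Z_i)\,dL_i,\\
&dY=V\,dt,\qquad dV=\Delta Y\,dt-\frac Kn\sum_{i=1}^n\Pi\delta_{Z_i}\,dL_i,\\
&h_i:=R_i-Y(Z_i)\ge0,\qquad \int h_i\,dL_i=0,
\end{aligned}
\end{equation}
where each $L_i$ is continuous, nondecreasing and starts at zero. The gap $h_i$ has gradient $N_Y(Z_i)$ in $X_i$ and gradient $-\Pi\delta_{Z_i}$ in $Y$, so the two local time terms are action and reaction. When $m=0$ the membrane is flat, and the vertical coordinates form the system of Barnes \cite{Barnes}.

\subsection{Free boundary problem}

The limit consists of a density $p(t,x)$ and a graph $y(t,z)$, with velocity $v=\partial_ty$, such that
\begin{equation}\label{fbp}
\begin{aligned}
&\partial_tp=\tfrac12\Delta p &&\text{in }D(y(t)),\\
&N_y\cdot\nabla p=-2vp &&\text{on }\{r=y(t,z)\},\\
&\partial_t^2y=\Delta y-\tfrac K2\,p(t,z,y(t,z)) &&\text{on }\T,\\
&(p,y,v)|_{t=0}=(p_0,y_0,v_0).
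\end{aligned}
\end{equation}
The second line says that no mass crosses the membrane. The force in the third line is the pressure of an ideal gas.

We always assume the following about the data. The functions $y_0,v_0$ are smooth. The function $p_0$ is a probability density on $D(y_0)$ which satisfies the boundary condition at $t=0$. Finally, $e^rp_0$ is bounded together with all its derivatives, and is bounded away from zero.

A solution on $[0,T]$ is called \emph{regular} if $y\in C^{2,\alpha}([0,T]\times\T)$ for some $\alpha>0$, and if $w=e^rp$ is bounded away from zero with $w,\partial_tw,\nabla w,\nabla^2w$ bounded and continuous up to the boundary.

\subsection{Main results}

\begin{theorem}\label{thm:pde}
Problem \eqref{fbp} has at most one regular solution on any interval $[0,T]$.
\begin{enumerate}
\item[(i)] If $d=2$, a regular solution exists for every $K$ and every $T$.
\item[(ii)] If $d\ge3$, then for every $T_0$ there is $c>0$, depending on $T_0$ and the data, such that a regular solution exists whenever $T\le T_0$ and $K\sqrt T\le c$.
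\end{enumerate}
\end{theorem}

We next define local equilibrium around a regular solution. The random membrane can lie below $y$, so we first extend $p$. Write $\log p(t,z,y(t,z)+h)=\psi(t,z,h)-h$ for $h\ge0$. For $h<0$ set $\psi(h)=6\psi(-h)-8\psi(-2h)+3\psi(-3h)$, and continue the term $-h$ smoothly so that it equals $-|h|$ for $h\le-1$. This gives an extension $\bp=e^\phi$ to $[0,T]\times\T\times\R$ such that
\begin{equation}\label{ext}
\phi+|r|,\quad\partial_t\phi,\quad\nabla\phi,\quad\nabla^2\phi\quad\text{are bounded and continuous.}
\end{equation}
Put $\beta=2n/K$, $\tY=Y-\Pi y(t)$ and $\tV=V-\Pi v(t)$. Let $\gamma_t$ be the Gaussian density on $E_m\times E_m$ proportional to
\[
\exp\Big(-\frac\beta2\big(\|\tY\|_{H^1}^2+\|\tV\|_{L^2}^2\big)\Big).
\]
The \emph{local equilibrium} $\nu_t$ is the density under which $(Y,V)$ has law $\gamma_t$ and, given $(Y,V)$, the particles are i.i.d.\ with density proportional to $\bp(t,\cdot)1_{D(Y)}$. We measure its height fluctuations by
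\[
\theta_{n,m}=2\,\E_{\gamma_t}\|\tY\|_\infty ,
\]
which does not depend on $t$.

Let $f_t$ be the density of $(X_1,\dots,X_n,Y,V)$ at time $t$, and let $\pi_t=\frac1n\sum_i\delta_{X_i(t)}$. Write $H(f|\nu)=\int f\log(f/\nu)$.

\begin{theorem}[Hydrodynamic limit]\label{thm:hl}
Let $d\ge2$ and let $(p,y)$ be a regular solution on $[0,T]$. Suppose $m\ge2$ and $\theta_{n,m}\le1$, and put
\[
\err=\frac1nH(f_0|\nu_0)+\theta_{n,m}+m^{-2}.
\]
There is a constant $C$, independent of $n$, $m$ and $f_0$, such that for all $t\le T$,
\begin{equation}\label{main}
H(f_t|\nu_t)\le Cn\err .
\end{equation}
Moreover, if $\|a\|_{L^2(\T)}\le1$ and $\chi$ is measurable with $|\chi|\le1$, then
\begin{equation}\label{lln}
\E\|Y(t)-y(t)\|_{L^2}^2+\E\,(V(t)-v(t),a)_{L^2}^2+\E\Big|\int\chi\,d\pi_t-\int_{D(y(t))}\chi\,p(t,x)\,dx\Big|^2\le C\err .
\end{equation}
\end{theorem}

\begin{theorem}[Propagation of chaos]\label{thm:pc}
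In the setting of Theorem \ref{thm:hl}, let $n,m\to\infty$ with $\err\to0$, and let $f_0$ be symmetric in the particles. For each fixed $k$, the paths $(X_1,\dots,X_k)$ converge in distribution in $C([0,T],(\T\times\R)^k)$ to $k$ independent Brownian motions with initial density $p_0$, normally reflected in the moving domain $D(y(t))$.
\end{theorem}

By exchangeability \cite{Sznitman}, it follows that $\pi_t$ converges weakly, uniformly in $t\le T$, in probability. In the plane, Theorem \ref{thm:pde} makes both limit theorems valid on every finite time interval.

\begin{remark}\label{rem:rough}
Under $\nu_0$ with $m\to\infty$, the condition $\theta_{n,m}\to0$ says exactly that the initial membrane converges uniformly to $y_0$ in probability. The usual bound for Gaussian trigonometric polynomials \cite[Ch.~6]{Kahane}, applied to dyadic blocks when $d=2$, gives
\[
\theta_{n,m}\le \frac C{\sqrt n}\times
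\begin{cases}1,&d=2,\\ \log m,&d=3,\\ m^{(d-3)/2}\sqrt{\log m},&d\ge4.\end{cases}
\]
Thus $m$ may grow arbitrarily fast when $d=2$, and $\log m=o(\sqrt n)$ suffices when $d=3$. Every dimension allows the scaling $n\asymp m^{d-1}$, in which there are as many particles as masses in the membrane.

In contrast, $\E_{\gamma_t}|\nabla\tY(z)|^2\asymp m^{d-1}/n$. So in local equilibrium the directions of reflection do not converge when $m^{d-1}\asymp n$, and the slope diverges when $m^{d-1}\gg n$. Theorem \ref{thm:pc} shows that the limiting reflection is still normal.
\end{remark}

\begin{remark}
The results have two limitations. For $d\ge3$ and large $K\sqrt T$, we do not know whether \eqref{fbp} develops singularities. Also, as usual with relative entropy, the initial profile is smooth and the initial law has a density, whereas \cite{Barnes} allows general profiles and a deterministic barrier. The membrane need not start at the temperature of the gas: dividing the Gaussian noise in $\nu_0$ by a fixed power of $n$ costs entropy $O(m^{d-1}\log n)$, which is allowed whenever this is $o(n)$.
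\end{remark}

\subsection{Organization of paper}

Subsection 1.5 reviews earlier work. Section 2 constructs \eqref{sys} and derives its entropy dissipation by time reversal. Subsection 3.1 states the estimates behind Theorems \ref{thm:hl} and \ref{thm:pc}. The theorems are deduced in subsection 3.2, and the estimates are proved in subsection 3.3. Section 4 proves Theorem \ref{thm:pde}.

The main step is Lemma \ref{lem:flux}. The flux of the limiting solution has the wrong normal component on the random membrane, and the error contains $\nabla Y$, which is not small. We repair the flux one horizontal direction at a time, by routing it above a one-dimensional Lipschitz envelope of the membrane. The correction is bounded however rough $Y$ is. Its cost depends on the thermal part of $Y$ only through its height.

\subsection{Background}

Knight \cite{Knight} constructed one Brownian particle pushing one inert particle, and White \cite{White} extended the construction. Bass, Burdzy, Chen and Hairer \cite{BBCH} treated inert drift in a fixed multidimensional domain. They found a stationary law of Gaussian times uniform form, using approximation by potentials, and Proposition \ref{prop:rev} follows that idea. Long time behavior under gravity is studied in \cite{BBD,BBE}.

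Barnes \cite{Barnes} obtained the hydrodynamic limit on the line from Lipschitz estimates for a Skorohod map. Later mean field limits with interaction through boundary local times include those of Baker, Hambly and Jettkant \cite{BHJ}, Jettkant \cite{Jettkant}, Atar \cite{Atar}, and Fausti and S{\o}jmark \cite{FS}. In these works each particle moves on a line and the boundary is a point. For \eqref{sys}, pathwise comparison of reflected processes involves the slope and curvature of the boundary, which are not bounded in the regimes of Remark \ref{rem:rough}.

In higher dimensions, free boundaries have been derived from particles that are absorbed at the interface, as in Gravner and Quastel \cite{GQ}. Dembo and Yang \cite{DY} study growth driven by a single reflected particle. Reflected Brownian motion in a prescribed moving domain is constructed in \cite{BCS,CGK}. The closest deterministic relative of \eqref{fbp} is the osmosis model \cite{LP,Zaal}, which has the same boundary condition and a membrane without inertia. We know of no earlier hydrodynamic limit for particles reflecting from a deformable Newtonian boundary, and of no earlier existence theorem for \eqref{fbp}.

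Our framework is the relative entropy method of Yau \cite{Yau}. The functional combines entropy with a modulated energy, as in Bresch, Jabin and Wang \cite{BJW}. We also use F\"ollmer's approach to time reversal \cite{Follmer}, the forward--backward decomposition of Lyons and Zheng \cite{LZ}, and the idea of Lipschitz truncation by maximal functions \cite{AF}.

\subsection*{Notation}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\T)$, and $\|a\|_{H^1}^2=\|a\|^2+\|\nabla a\|^2$. The standard basis of $\R^d$ is $e_1,\dots,e_d$, with $e_d$ vertical. We set $\kappa=K/2$, so that $\beta\kappa=n$, and
\[
\cE(Y,V)=\tfrac12\|V\|^2+\tfrac12\|\nabla Y\|^2 .
\]
The state space $\Omega$ consists of the points $\omega=(x_1,\dots,x_n,Y,V)$ with all $h_i\ge0$. Densities are taken with respect to Lebesgue measure. The symbol $\int_{\partial_i}$ means that we set $r_i=Y(z_i)$ and integrate over all the other variables. The gradient in $x_i$ is $\nabla_i$, and $I_i(f)=\int_\Omega|\nabla_if|^2/f$. Constants may depend on $n$ and $m$ in Section 2, but not elsewhere.

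\section{The Particle System: Construction and Estimates}

\begin{prop}\label{prop:ex}
For each starting point in $\Omega$, system \eqref{sys} has a pathwise unique strong solution for all time. With $k_i=\int_0^\cdot|N_Y(Z_i)|^2dL_i$,
\begin{equation}\label{mom}
\E\sup_{t\le T}\Big(\|Y\|^2+\|V\|^2+\sum_ik_i^2\Big)\le C\big(1+\|Y(0)\|^2+\|V(0)\|^2\big).
\end{equation}
Also, $L_i(t)=\lim_{\epsilon\to0}\frac1{2\epsilon}\int_0^t1_{\{h_i<\epsilon\}}ds$ almost surely.
\end{prop}

\begin{proof}
Write $N_i=N_Y(Z_i)$. By It\^o's formula,
\begin{equation}\label{gap}
h_i=w_i+k_i,\qquad w_i=h_i(0)+\int_0^\cdot N_i\cdot dB_i-\int_0^\cdot(V+\tfrac12\Delta Y)(Z_i)\,ds .
\end{equation}
Consider a point of $\Omega$ at which exactly the gaps with $i\in A$ vanish. Near it, replace $(Z_i,R_i)$ by $(Z_i',h_i)$ for $i\in A$, and replace $V$ by $V'$, where
\[
Z_i'=Z_i+\frac{h_i\nabla Y(Z_i)}{|N_i|^2},\qquad V'=V+\frac Kn\sum_{i\in A}\frac{h_i\,\Pi\delta_{Z_i}}{|N_i|^2}.
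\]
This is a local diffeomorphism. Since $h_i\,dL_i=0$, the local time terms cancel in $dZ_i'$ and $dV'$. The system becomes an SDE with smooth coefficients and normal reflection in the convex set $\{h_i\ge0,\ i\in A\}$. Such an equation has a unique local strong solution \cite{Tanaka}. Patching these solutions gives a unique solution up to explosion.

Skorohod's lemma and $|N_i|\ge1$ give $L_i(t)\le k_i(t)\le\sup_{s\le t}|w_i(s)-w_i(0)|$. The coefficients of $w_i$ grow linearly in $(Y,V)$, and
\[
\|V(t)\|\le\|V(0)\|+C\int_0^t\|Y\|\,ds+C\sum_iL_i(t).
\]
Doob's and Gronwall's inequalities yield \eqref{mom}. Since $|X_i(t)-X_i(0)|\le|B_i(t)|+k_i(t)$, there is no explosion. The last assertion follows from the Tanaka and occupation time formulas for $h_i$, because $d\langle h_i\rangle=|N_i|^2dt$.
\end{proof}

Let $\mu$ be the $\sigma$-finite measure $e^{-\beta\cE}1_\Omega\,d\omega$, and let $\PP_\mu$ be the path measure started from $\mu$. The \emph{reversal} of a path on $[0,t]$ is $s\mapsto(X,Y,-V)(t-s)$.

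\begin{prop}\label{prop:rev}
The measure $\PP_\mu$ is invariant under reversal. In particular $\mu$ is invariant.
\end{prop}

\begin{proof}
Let $U$ be smooth and convex, with $U=0$ on $[0,\infty)$ and with $U'$ bounded and negative on $(-\infty,0)$. In the first two lines of \eqref{sys}, replace $dL_i$ by $-\lambda U'(h_i)dt$. Put $W=\beta\cE+2\lambda\sum_iU(h_i)$.

Suppose first that the drift of the particles is removed. They are then free Brownian motions, and $(Y,V)$ follows the flow of the time-dependent Hamiltonian $W/\beta$. This flow preserves volume and is reversed by $V\mapsto-V$. So the path measure started from Lebesgue measure is invariant under reversal. By the formulas of Girsanov and It\^o, the penalized process started from $e^{-W}d\omega$ has density
\[
\exp\Big(-\tfrac12W(\omega_0)-\tfrac12W(\omega_t)+\sum_i\int_0^t\big(\tfrac14\Delta_iW-\tfrac18|\nabla_iW|^2\big)ds\Big)
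\]
with respect to that path measure. This density is invariant under reversal as well.

Now fix a starting point in $\Omega$ and let $\lambda\to\infty$. Equation \eqref{gap} still holds, and $k_i$ grows only when $h_i<0$. Hence $k_i(t)\le\sup_{s\le t}w_i^-(s)$. So \eqref{mom} holds uniformly in $\lambda$, and the $w_i$ are tight. For $h_i$ to descend from $-\epsilon$ to $-2\epsilon$ in time $u$ while staying below $-\epsilon$, the process $w_i$ must fall by at least $\epsilon+\lambda|U'(-\epsilon)|u$. By tightness, $\sup h_i^-\to0$ in probability. Therefore $k_i(t)-\sup_{s\le t}w_i^-(s)\to0$ uniformly, in probability. It follows that the penalized systems are tight and that every limit solves \eqref{sys}. By uniqueness they converge in law.

On $\Omega$ we have $e^{-W}=e^{-\beta\cE}$, and off $\Omega$ we have $e^{-W}\downarrow0$. Fatou's lemma shows that the time $t$ marginal of $\PP_\mu$ is at most $\mu$, so it does not charge $\partial\Omega$. It is therefore enough to test reversal invariance on bounded continuous functionals which vanish unless both endpoints lie in a compact subset of the interior of $\Omega$. For these the identity passes to the limit by bounded convergence.
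\end{proof}

\begin{lemma}\label{lem:diss}
Suppose that $\log f_0$, $\|Y(0)\|^2$, $\|V(0)\|^2$ and the $R_i(0)$ are integrable under $f_0$. Then $f_t$ exists, and $\cF(f_t):=\int f_t(\log f_t+\beta\cE)$ is finite and nonincreasing. Moreover:
\begin{enumerate}
\item[(a)] $\frac12\sum_i\int_0^tI_i(f_s)\,ds\le\cF(f_0)-\cF(f_t)$.
\item[(b)] For measurable $G\ge0$, $\ \E\int_0^tG(s,\omega_s)\,dL_i=\frac12\int_0^t\int_{\partial_i}Gf_s\,ds$.
\item[(c)] For $s\le t$,
\[
X_i(s)-X_i(0)=\tfrac12B_i(s)-\tfrac12\big(\widehat B_i(t)-\widehat B_i(t-s)\big),
\]
where $\widehat B_i$ is a Brownian motion plus $\int_0^\cdot b_i\,ds$, and $\frac12\sum_i\E\int_0^t|b_i|^2ds\le\cF(f_0)-\cF(f_t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The density exists because $\mu$ is invariant. The moment assumptions persist by \eqref{mom}, so $\cF(f_t)>-\infty$.

Under $\PP_\mu(\cdot\,|\,\omega_t)$, the reversed path solves \eqref{sys} with some driving Brownian motions $\widehat B_i$. By the occupation formula in Proposition \ref{prop:ex}, its local times are $L_i(t)-L_i(t-\cdot)$. Subtracting the backward equation from the forward one cancels the reflection terms and gives the identity in (c).

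The law of our process given $\omega_t$ has density $(f_0e^{\beta\cE})(\omega_0)/(f_te^{\beta\cE})(\omega_t)$ with respect to $\PP_\mu(\cdot\,|\,\omega_t)$. The mean relative entropy is thus $\cF(f_0)-\cF(f_t)$. Under a change of measure with finite entropy, a Brownian motion acquires a drift $b$, and $\frac12\E\int|b|^2$ is at most that entropy \cite{Follmer}. This proves (c).

Let $A(s,\omega)\in\R^d$ be smooth with compact support, which may meet $\partial\Omega$. Riemann sums show that the forward It\^o integral of $A$ against $X_i$ and its It\^o integral along the reversed path add up to $-\int_0^t\dv_iA\,ds$. Taking expectations,
\begin{equation}\label{ibp}
\E\int_0^tA\cdot b_i(t-s)\,ds+2\,\E\int_0^tA\cdot N_i\,dL_i=-\E\int_0^t\dv_iA\,ds .
\end{equation}
Fields supported in the interior give $\nabla_if_s=f_s\,\E[b_i(t-s)\,|\,\omega_s]$ for almost every $s$. Jensen's inequality then gives (a). In particular $f_s$ is $W^{1,1}$ in $x_i$ and has a trace. For general $A$, comparing \eqref{ibp} with the divergence theorem gives
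\[
2\,\E\int_0^tA\cdot N_i\,dL_i=\int_0^t\int_{\partial_i}A\cdot N_i\,f_s\,ds .
\]
Take $A=Ge_d$. This proves (b) for smooth compactly supported $G$, and hence for all $G\ge0$.
\end{proof}

\section{Hydrodynamic Limit and Propagation of Chaos}

Fix a regular solution. Write $g(t,z)=p(t,z,y(t,z))$, $\theta=\theta_{n,m}$ and $\varepsilon=\theta+m^{-2}$. The constant Fourier mode gives $\theta\ge cn^{-1/2}$, so $1/n\le C\varepsilon$. We often suppress $t$.

It is convenient to compare $f_t$ with an unnormalized version of $\nu_t$. Let $\Gamma_t(Y)=\int_{D(Y)}\bp\,dx$, and on $\Omega$ put
\begin{equation}\label{rho}
\rho_t=\gamma_t\,e^{n(1-\Gamma_t)}\prod_{i=1}^n\bp(t,x_i)=\big(\Gamma_te^{1-\Gamma_t}\big)^n\nu_t\le\nu_t .
\end{equation}
Then $\cH(t):=H(f_t|\rho_t)\ge H(f_t|\nu_t)\ge0$.

\subsection{Propositions and Lemmas}

\begin{lemma}[Flux correction]\label{lem:flux}
Let $J$ be a $C^1$ vector field and $q$ a continuous function on $\T\times\R$, and let $u,u'$ be continuous functions on $\T$. Assume that $|J|+|\nabla J|+|q|\le C_0\bp$, that $|u|+|u'|\le C_0$, and that
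\[
\dv J=q\ \text{ in }D(y),\qquad J\cdot N_y=u\bp\ \text{ on the graph of }y .
\]
For $Y\in C^\infty(\T)$ define
\[
\Lambda(F)=\int_{D(Y)}(J\cdot\nabla F+qF)\,dx+\int_\T u'(z)\,(\bp F)(z,Y(z))\,dz .
\]
Suppose $Y-y=a+b$ with $a\in C^1(\T)$ and $\|b\|_\infty\le\theta\le1$. Then there are a vector field $Q$ and a function $S$ on $D(Y)$ such that
\begin{equation}\label{rep}
\Lambda(F)=\int_{D(Y)}(Q\cdot\nabla F+SF)\,\bp\,dx\qquad\text{whenever }\bp F\in W^{1,1}(D(Y)),
\end{equation}
and
\begin{equation}\label{QS}
|Q|+|S|\le C,\qquad\int_{D(Y)}(|Q|^2+S^2)\,\bp\,dx\le C\big(\|a\|_{H^1}^2+\theta+\|u-u'\|^2\big).
\end{equation}
The constant depends only on $C_0$ and the regular solution. Both $Q$ and $S$ depend measurably on the data.
\end{lemma}

\begin{lemma}\label{lem:ent}
The following hold at each time $t$ with $H(f_t|\nu_t)<\infty$.
\begin{enumerate}
\item[(a)] There is a decomposition $Y-y=a+b$, continuous in $(t,Y)$, with $a\in C^1(\T)$, $\|b\|_\infty\le\theta$ and
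\[
\E\|a\|_{H^1}^2+\E\|Y-y\|^2\le C\big(H(f_t|\nu_t)/n+\varepsilon\big).
\]
\item[(b)] If $G\in L^2(\T)$ is a function of $Y$ with $\E\|G\|^2<\infty$, then $\beta\,\E(\tV,G)\le\cH(t)+\frac\beta2\E\|G\|^2$.
\item[(c)] If $G(x,Y)$ is measurable and bounded below, then
\[
\E\sum_iG(X_i,Y)\le\cH(t)+n\,\E\int_{D(Y)}(e^G-1)\,\bp\,dx .
\]
\end{enumerate}
\end{lemma}

We always apply Lemma \ref{lem:flux} with the decomposition in (a). The first application is to
\begin{equation}\label{choice}
J=-\tfrac12\nabla\bp,\qquad q=-\partial_t\bp,\qquad u=v,\qquad u'=\Pi v .
\end{equation}
The hypotheses follow from \eqref{fbp} and \eqref{ext}. Since $v$ is $C^1$, we have $\|v-\Pi v\|\le C/m$. Jackson's theorem and the bound on the Lebesgue constant give $\|v-\Pi v\|_\infty\le C(\log m)^{d-1}/m$, so $u'$ is bounded uniformly in $m$.

\begin{prop}[Entropy production]\label{prop:prod}
Suppose $H(f_0|\nu_0)<\infty$, and let $Q,S$ correspond to \eqref{choice}. Then Lemma \ref{lem:diss} applies, $\cH$ is bounded on $[0,T]$, and
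\[
\cH(t)\le\cH(0)+\int_0^t\E\Big[\sum_i\big(\tfrac12|Q|^2+S\big)(X_i)-n\int_{D(Y)}S\bp\,dx+\beta(\tV,G)\Big]ds,
\]
where $G=\tY-\kappa\big(\bp(\cdot,Y(\cdot))-g\big)$.
\end{prop}

\subsection{Proofs of Theorems \ref{thm:hl} and \ref{thm:pc}}

\begin{proof}[Proof of Theorem \ref{thm:hl}]
We may assume $H(f_0|\nu_0)<\infty$. By \eqref{QS} and Lemma \ref{lem:ent}(a),
\begin{equation}\label{avg}
n\,\E\int_{D(Y)}(|Q|^2+S^2)\,\bp\,dx\le C(\cH+n\varepsilon).
\end{equation}
Since $Q$ and $S$ are bounded, $e^{|Q|^2/2+S}-1-S\le C(|Q|^2+S^2)$. By Lemma \ref{lem:ent}(c) and \eqref{avg}, the first two terms in the integrand of Proposition \ref{prop:prod} together contribute at most $C(\cH+n\varepsilon)$. As $\bp$ is Lipschitz, $\|G\|\le C(\|Y-y\|+1/m)$. So parts (a) and (b) of Lemma \ref{lem:ent} give the same bound for the third term. Gronwall's inequality yields $\cH(t)\le C(\cH(0)+n\varepsilon)$.

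By \eqref{rho}, $\cH(0)=H(f_0|\nu_0)+n\,\E(\Gamma_0-1-\log\Gamma_0)$. We have $|\Gamma_t-1|\le C\|Y-y\|$, and Jensen's inequality gives $\Gamma_t\ge c\int e^{-|Y|}dz\ge ce^{-\|Y\|}$. Treating small and large $\|Y-y\|$ separately, we obtain
\[
\Gamma_t-1-\log\Gamma_t\le C\|Y-y\|^2 .
\]
Lemma \ref{lem:ent}(a) now gives $\cH(0)\le Cn\err$. Therefore
\begin{equation}\label{Hbound}
\sup_{t\le T}\cH(t)\le Cn\err ,
\end{equation}
which implies \eqref{main}.

The first term of \eqref{lln} is bounded by Lemma \ref{lem:ent}(a). For the others, let $p_Y=\bp1_{D(Y)}/\Gamma_t$. Under $\nu_t$, the variables $(\tV,a)$ and $\int\chi\,d\pi_t-\int\chi p_Y$ are sub-Gaussian with variance parameter $C/n$. For the second this is Hoeffding's inequality, applied given $Y$. By the entropy inequality \eqref{ei} below and \eqref{main}, both have second moment at most $C\err$ under $f_t$. It remains to use $\|v-\Pi v\|\le C/m$ and $\|p_Y-p1_{D(y)}\|_{L^1}\le C\|Y-y\|$.
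\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pc}]
\emph{Tightness.} We have $\cF(f_t)=\cH(t)+\E\Psi_t$, where $\Psi_t=\log\rho_t+\beta\cE$. Up to a constant independent of $t$,
\[
\Psi_t=\sum_i\phi(t,x_i)-n\Gamma_t+\beta\Big[(\tV,v)-(\tY,\Delta y)-\tfrac12\|\tY\|^2+\cE(\Pi y,\Pi v)\Big].
\]
Each term has expectation $O(n)$ by \eqref{Hbound} and Lemma \ref{lem:ent}, where we take $G=|r|/2$ in part (c). Thus
\begin{equation}\label{drop}
\cF(f_0)-\cF(f_T)\le Cn .
\end{equation}
By symmetry, the drifts in Lemma \ref{lem:diss}(c) satisfy $\E\int_0^T|b_i|^2ds\le C$ for each $i$. The decomposition there shows that $X_i-X_i(0)$ is tight. By \eqref{lln} and symmetry, at each fixed time $t$ the positions of $k$ particles converge in law to $p(t)^{\otimes k}$. So the paths are tight, and it remains to identify their finite-dimensional distributions.

\emph{Fisher information given the past.} Fix $s<t$. Let $\Phi\in[0,1]$ be a function of the paths of $X_1,\dots,X_k$ up to time $s$. For $\tau\ge s$, let $f^\Phi_\tau\le f_\tau$ be the density of the measure $\E[\Phi;\omega_\tau\in\cdot\,]$. We claim that
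\begin{equation}\label{fisher}
\int_s^tI_j(f^\Phi_\tau)\,d\tau\le Ck\qquad(j\le k).
\end{equation}
Form $\lfloor n/k\rfloor$ disjoint blocks of $k$ particles, the first being $\{1,\dots,k\}$. Given the past up to time $s$, mark each block independently, with probability equal to $\Phi$ evaluated on that block. Let $c$ be the vector of marks, $\PP(c)$ its law, and $f^c_\tau$ the density of $\omega_\tau$ given $c$. The entropy of $c$ is at most $n\log2$, and $\cF$ is convex. Hence
\[
\sum_c\PP(c)\cF(f_s^c)\le\cF(f_s)+n\log2,\qquad\sum_c\PP(c)\cF(f_t^c)\ge\cF(f_t).
\]
Given $c$, the process after time $s$ solves \eqref{sys}. Lemma \ref{lem:diss}(a) and \eqref{drop} give
\[
\sum_{i=1}^n\sum_c\PP(c)\int_s^tI_i(f_\tau^c)\,d\tau\le Cn .
\]
All blocks contribute equally, so the term with $i=j$ is at most $Ck$. Finally, $f^\Phi$ is the sum of $\PP(c)f^c$ over those $c$ which mark the first block, and $I_j$ is convex and homogeneous of degree one. This proves \eqref{fisher}. The same sum shows that Lemma \ref{lem:diss}(b) holds on $[s,t]$ with weight $\Phi$ and density $f^\Phi$.

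\emph{Identification.} For $j\le k$, let $\chi_j$ solve
\[
\partial_\tau\chi_j+\tfrac12\Delta\chi_j=0\ \text{ in }D(y(\tau)),\qquad N_y\cdot\nabla\chi_j=0\ \text{ on the boundary},
\]
for $s\le\tau\le t$, with terminal value in $C_c^\infty(D(y(t)))$. By the Schauder theorem recalled in Section 4, $\chi_j$ exists and is bounded in $C^{1,2}$. Extend it across the boundary by the reflection used for $\psi$. We show that
\begin{equation}\label{mart}
\E\Big[\Phi\Big(\prod_{j\le k}\chi_j(t,X_j(t))-\prod_{j\le k}\chi_j(s,X_j(s))\Big)\Big]\longrightarrow0 .
\end{equation}
Apply It\^o's formula. The martingale terms have mean zero. The $d\tau$ terms are bounded by $C\int_s^t\PP(X_1(\tau)\notin D(y(\tau)))\,d\tau$, which tends to zero by \eqref{lln}. With $\Xi=\prod_{2\le j\le k}\chi_j(\tau,x_j)$, the $dL_1$ term equals
\[
\frac12\int_s^t\int_{\partial_1}\Xi\,(N_Y\cdot\nabla\chi_1)\,f_\tau^\Phi\,d\tau .
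\]
Use Lemma \ref{lem:flux} with $J=\bp\nabla\chi_1$, $q=\dv J$ and $u=u'=0$. For this choice the divergence theorem gives
\[
\Lambda(F)=-\int_\T\big((N_Y\cdot\nabla\chi_1)\,\bp F\big)(z,Y(z))\,dz .
\]
Take $F=f^\Phi_\tau/\bp(x_1)$ as a function of $x_1$, and note that $\Xi$ does not depend on $x_1$. The $dL_1$ term becomes
\[
-\frac12\int_s^t\int_\Omega\Xi\,\Big[Q\cdot\big(\nabla_1f_\tau^\Phi-f_\tau^\Phi\nabla\phi\big)+Sf_\tau^\Phi\Big]d\omega\,d\tau ,
\]
with $Q,S,\phi$ evaluated at $x_1$. By Cauchy--Schwarz and \eqref{fisher}, its square is at most $C_k\int_s^t\E(|Q|^2+S^2)(X_1)\,d\tau$. Estimate \eqref{avg} also holds for these $Q,S$. Together with symmetry, Lemma \ref{lem:ent}(c) and \eqref{Hbound}, it gives $\E(|Q|^2+S^2)(X_1)\le C\err$. The other local time terms are treated in the same way, and \eqref{mart} follows.

For independent reflected Brownian motions in $D(y(\cdot))$, the left side of \eqref{mart} is zero. We now induct on the number of observation times, starting from time zero and taking $\Phi$ to be a continuous function of the positions at the earlier times. Terminal values in $C_c^\infty(D(y(t)))$ suffice, since the limiting marginal $p(t)$ is carried by the open domain. This identifies all finite-dimensional distributions.
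\end{proof}

\subsection{Proofs of Lemmas and Propositions}

\begin{proof}[Proof of Lemma \ref{lem:flux}]
\emph{Step 1: envelopes.} For $j=1,\dots,d-1$ put
\[
a_j(z)=\sup_{s\in\R}\big(a(z+se_j)-|s|\big),\qquad a_j^*(z)=\sup_{0<|s|\le1/2}\frac{|a(z+se_j)-a(z)|}{|s|}.
\]
The one-dimensional Hardy--Littlewood inequality gives $\|a_j^*\|\le C\|\partial_ja\|$. The function $a_j$ is continuous, and it is $1$-Lipschitz in $z_j$. By periodicity its defining supremum is attained at some $|s|\le1/2$. Hence $a_j=a$ where $a_j^*\le1$, and
\[
0\le a_j-a\le\tfrac12(a_j^*)^2,\qquad|\partial_ja_j|\le\min(1,a_j^*)\quad\text{a.e.}
\]
For the second bound we used that $\partial_ja_j=\partial_ja$ almost everywhere on $\{a_j=a\}$.

Set $\zeta_j=y+a_j+\theta$. Then $\zeta_j\ge Y$ and $|\partial_j\zeta_j|\le C$. Define
\[
\eta=|Y-y|+|u-u'|+\sum_j\big(|\zeta_j-y|+|\partial_j(\zeta_j-y)|\big).
\]
Since $\zeta_j-Y\le2\theta+\frac12(a_j^*)^2$ and $|\zeta_j-y|\le|Y-y|+(\zeta_j-Y)$, we obtain
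\begin{equation}\label{cost}
\int_\T\Big(\min(\eta,1)^2+\sum_j(\zeta_j-Y)\Big)dz\le C\big(\|a\|_{H^1}^2+\theta+\|u-u'\|^2\big).
\end{equation}

\emph{Step 2: integration by parts.} Once $Q$ and $S$ are bounded, both sides of \eqref{rep} are continuous in $\bp F\in W^{1,1}$. So we may take $F$ smooth with compact support in $\overline{D(Y)}$. In each $(z_j,r)$-plane,
\[
\int_{r>\zeta_j}J_j\partial_jF=-\int_{r>\zeta_j}F\,\partial_jJ_j+\int_\T\partial_j\zeta_j\,(J_jF)(z,\zeta_j)\,dz .
\]
No regularity of $\zeta_j$ in the other horizontal variables is needed. Integrating the vertical term by parts over $\{r>Y\}$ as well, we find
\begin{equation}\label{split}
\Lambda(F)=\sum_{j<d}\int_{Y<r<\zeta_j}J_j\partial_jF\,dx+\int_\T\int F(z,r)\,\sigma_z(dr)\,dz ,
\end{equation}
where $\sigma_z$ is the following signed measure on $[Y(z),\infty)$:
\[
\sigma_z=\Big(q-\dv J+\sum_{j<d}\partial_jJ_j\,1_{r<\zeta_j}\Big)dr+\sum_{j<d}\partial_j\zeta_j\,J_j(z,\zeta_j)\,\delta_{\zeta_j}+(u'\bp-J_d)(z,Y)\,\delta_Y .
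\]
Its density at $r$, and the mass of an atom at $r$, are both $O(e^{-|r|})$.

Let $M=\sigma_z(\R)$ and $\zeta=\max_j\zeta_j$. The density of $\sigma_z$ vanishes above $\max(y,\zeta)$. The boundary condition on $J$ reads
\[
\sum_{j<d}\partial_jy\,J_j(z,y)+(u\bp-J_d)(z,y)=0 .
\]
Subtract this from $M$ and use that $J$ and $\bp$ are bounded and Lipschitz. The result is
\begin{equation}\label{M}
|M|\le C\eta .
\end{equation}

\emph{Step 3: vertical transport.} Put $r_0=\max(Y,y)$, $\ell(r)=e^{-(r-r_0)^+}$ and
\[
A(r)=\sigma_z((r,\infty))-M\ell(r).
\]
Since $\ell(Y)=1$, we have $F(z,Y)=-\int_Y^\infty\partial_r(\ell F)\,dr$. Consequently
\[
\int F\,d\sigma_z=MF(z,Y)+\int_Y^\infty\sigma_z((r,\infty))\,\partial_rF\,dr=\int_Y^\infty\big(A\,\partial_rF-M\ell'F\big)\,dr .
\]
Together with \eqref{split}, this proves \eqref{rep} with
\[
Q_j=\frac{J_j1_{r<\zeta_j}}{\bp}\quad(j<d),\qquad Q_d=\frac A{\bp},\qquad S=-\frac{M\ell'}{\bp}.
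\]

\emph{Step 4: bounds.} If $Y<r<r_0$, then $r<y\le C$, $\ell'=0$ and $A=-\sigma_z([Y,r])=O(e^{-|r|})$. If $r>r_0$, then $r\ge-C$, so $\sigma_z((r,\infty))=O(e^{-|r|})$. In this case we also have $|M|\le Ce^{-Y^+}\le Ce^{-r_0}$, so $M\ell=-M\ell'=O(e^{-|r|})$. As $\bp\asymp e^{-|r|}$, both $Q$ and $S$ are bounded.

Consider a column with $\eta(z)\le1$. For $r>\zeta$ we have
\[
|\sigma_z|((r,\infty))\le C(y-Y)^+1_{r<y}.
\]
With \eqref{M} and $|Y-y|\le1$, this gives $|Q|+|S|\le C\eta$ for $r>\zeta$. On the interval $Y<r<\zeta$, and on all columns with $\eta>1$, we use boundedness alone. In every case
\[
\int_Y^\infty(|Q|^2+S^2)\,\bp\,dr\le C\big(\min(\eta,1)^2+\zeta-Y\big).
\]
Integrating in $z$ and using \eqref{cost} proves \eqref{QS}. Measurability is clear from the formulas.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ent}]
For a probability density $f$ and an integrable $\rho\ge0$, Jensen's inequality gives the entropy inequality
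\begin{equation}\label{ei}
\int Wf\le H(f|\rho)+\log\int e^W\rho .
\end{equation}

(a) Let $\mathcal C=\{b\in E_m:\|b\|_\infty\le\theta\}$. This set is closed and convex, and Markov's inequality gives $\gamma_t(\tY\in\mathcal C)\ge1/2$. Let $b$ be the point of $\mathcal C$ nearest to $\tY$ in $H^1$. Under $\gamma_t$, the vector $\sqrt\beta\,\tY$ is standard Gaussian for the $H^1$ inner product on $E_m$. The Gaussian isoperimetric inequality \cite{Borell} therefore gives
\[
\gamma_t\big(\sqrt\beta\,\|\tY-b\|_{H^1}>s\big)\le e^{-s^2/2},\qquad\text{and so}\qquad\E_{\gamma_t}e^{\beta\|\tY-b\|_{H^1}^2/4}\le2 .
\]
These bounds do not depend on $m$. Now \eqref{ei} with $\rho=\nu_t$ gives $\E\|\tY-b\|_{H^1}^2\le C(H(f_t|\nu_t)+1)/n$. Set $a=\tY-b+\Pi y-y$. The claim follows from $\|\Pi y-y\|_{H^1}\le C/m$ and $\|Y-y\|\le\|a\|+\theta$.

(b) The $(Y,V)$-marginal of $\rho_t$ is at most $\gamma_t$. Under $\gamma_t$, the vector $\sqrt\beta\,\tV$ is standard Gaussian in $(E_m,L^2)$ and is independent of $Y$. Hence $W=\beta(\tV,G)-\frac\beta2\|G\|^2$ satisfies $\int e^W\rho_t\le1$. Apply \eqref{ei}.

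(c) Since $s\le e^{s-1}$, for every $Y$ we have
\[
e^{n(1-\Gamma_t)}\Big(\int_{D(Y)}e^G\bp\,dx\Big)^n\le\exp\Big(n\int_{D(Y)}(e^G-1)\,\bp\,dx\Big).
\]
Hence $W=\sum_iG(x_i,Y)-n\int_{D(Y)}(e^G-1)\bp\,dx$ satisfies $\int e^W\rho_t\le1$. Apply \eqref{ei} for bounded $G$, and use monotone convergence in general.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:prod}]
Since $\Gamma_0\ge ce^{-\|Y\|}$, the function $\|Y\|^2+\|V\|^2+\sum_i|r_i|$ has a finite exponential moment under $\nu_0$. By \eqref{ei} it is integrable under $f_0$. Then $\log\nu_0$ and $\log f_0$ are integrable too, so Lemma \ref{lem:diss} applies. We have $\cH(t)=\cF(f_t)-\E\Psi_t$, where up to a constant
\[
\Psi_t=\sum_i\phi(t,x_i)-n\Gamma_t(Y)+\beta\Big(\cE(Y,V)-\tfrac12\|\tY\|_{H^1}^2-\tfrac12\|\tV\|^2\Big).
\]
By \eqref{mom}, $\cH$ is bounded on $[0,T]$ and the terms below are integrable.

Projecting the wave equation in \eqref{fbp} onto $E_m$ gives
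\[
d\tY=\tV\,dt,\qquad d\tV=(\Delta\tY+\kappa\Pi g)\,dt-\frac Kn\sum_i\Pi\delta_{Z_i}\,dL_i .
\]
Recall that $\beta K/n=2$ and $\beta\kappa=n$. It\^o's formula yields
\begin{align*}
d\,\E\Psi={}&\E\Big[\sum_i\big(\partial_t\phi+\tfrac12\Delta\phi\big)(X_i)-n\int_{D(Y)}\partial_t\bp\,dx+n\big(V,\bp(\cdot,Y)\big)-n(\tV,g)-\beta(\tV,\tY)\Big]dt\\
&+\sum_i\E\big[\big(N_Y\cdot\nabla\phi(X_i)-2\,\Pi v(Z_i)\big)\,dL_i\big].
\end{align*}
Write $V=\Pi v+\tV$. The four terms after the sum in the first line then equal $n\Lambda(1)-\beta(\tV,G)$, with $\Lambda$ defined by \eqref{choice}. Next use Lemma \ref{lem:diss}(b), and the divergence theorem in the form
\[
\int_\Omega f\Delta\phi(x_i)+\int_{\partial_i}fN_Y\cdot\nabla\phi(x_i)=-\int_\Omega\nabla_if\cdot\nabla\phi(x_i).
\]
We obtain
\[
-\frac d{dt}\E\Psi=\sum_i\Big[\int_\Omega\Big(\tfrac12\nabla_if\cdot\nabla\phi(x_i)-f\partial_t\phi(x_i)\Big)+\int_{\partial_i}f\,\Pi v(z_i)\Big]-n\,\E\Lambda(1)+\beta\,\E(\tV,G).
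\]
By Lemma \ref{lem:diss}(a), an upper bound for $\cH(t)-\cH(0)$ results from adding $-\frac12I_i(f)$ to the $i$th bracket and integrating in time.

Let $U_i=\nabla_i\log f-\nabla\phi(x_i)$. Regard $F_i=f/\bp(x_i)$ as a function of $x_i$, so that $\bp\nabla F_i=fU_i$. We have
\[
-\tfrac12|\nabla_i\log f|^2+\tfrac12\nabla_i\log f\cdot\nabla\phi=-\tfrac12|U_i|^2-\tfrac12U_i\cdot\nabla\phi .
\]
So the modified bracket equals $-\frac12\E|U_i|^2+\int\Lambda(F_i)$, where the integral is over all variables except $x_i$. By \eqref{rep}, this is
\[
\E\Big[-\tfrac12|U_i|^2+Q(X_i)\cdot U_i+S(X_i)\Big]\le\E\big(\tfrac12|Q|^2+S\big)(X_i).
\]
Finally, \eqref{rep} also gives $\Lambda(1)=\int_{D(Y)}S\bp\,dx$.
\end{proof}

\section{Existence and uniqueness for the free boundary problem}

Flatten the boundary by setting $P(t,z,h)=p(t,z,y(t,z)+h)$. The first two lines of \eqref{fbp} become
\begin{equation}\label{flat}
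\partial_tP=\dv\big(\tfrac12\mathsf A\nabla P+vPe_d\big)\ \ (h>0),\qquad\big(\tfrac12\mathsf A\nabla P+vPe_d\big)\cdot e_d=0\ \ (h=0),
\end{equation}
where
\[
\mathsf A=\begin{pmatrix}I&-\nabla y\\-\nabla y^{\top}&1+|\nabla y|^2\end{pmatrix}.
\]
We use two standard facts about uniformly parabolic equations in a half-space.

\begin{enumerate}
\item[(S)] \emph{Schauder theory} \cite[Ch.~IV, \S5]{LSU}. Suppose the coefficients of the nondivergence form are bounded in $C^{\alpha/2,\alpha}$, and those of the uniformly oblique boundary operator are bounded in $C^{(1+\alpha)/2,1+\alpha}$. Then initial data bounded in $C^{2+\alpha}$ and satisfying the boundary condition give a unique bounded solution. Its $C^{1+\alpha/2,2+\alpha}$ norm is controlled by these bounds.
\item[(D)] \emph{Divergence form estimates} \cite[Ch.~VI]{Lieb}, \cite{Lieb2}. Let $P$ be a bounded weak solution of $\partial_tP=\dv(\frac12\mathsf A\nabla P+F)+F_0$ with zero flux at the boundary. If $\mathsf A,F,F_0$ are bounded, then $P$ satisfies a local H\"older estimate up to the boundary. If $\mathsf A$ and $F$ are also H\"older continuous, then so does $\nabla P$.
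\end{enumerate}

\begin{lemma}\label{lem:lin}
Let $y\in C^1([0,T]\times\T)$ have initial height $y_0$ and initial velocity $v_0$. Suppose that $(\nabla y,v)$ is Lipschitz in $t$ and bounded in $C^{1+\alpha}(\T)$, where $0<\alpha<1$. Then \eqref{flat}, started from $p_0$, has a unique solution with $e^hP$ bounded in $C^{1+\alpha/2,2+\alpha}$, and $\inf e^hP>0$. The H\"older norm is controlled by the assumed bounds. In addition, with constants that also depend on the initial data and on an upper bound for $T$:
\begin{enumerate}
\item[(a)] $\sup P$ is bounded in terms of $\sup|y|$ and $\sup v^+$.
\item[(b)] $\int_0^T\int_\T P(t,z,0)\,dz\,dt$ is bounded in terms of an upper bound for $y$.
\item[(c)] For $k=d+3$, the norm of $P|_{h=0}$ in $L^2(0,T;H^k(\T))$ is bounded in terms of $\sup_t\|(\nabla y,v)\|_{H^k}$.
\end{enumerate}
\end{lemma}

The bounds in (a) and (b) do not involve the slope of the boundary. This is what gives global existence in the plane.

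\begin{proof}
By interpolation, $\nabla(\nabla y,v)$ is $\alpha/2$-H\"older in time. So (S) applies to the equation for $e^hP$. The function $ce^{-Ct}(2-e^{-\lambda h})$ is a subsolution of that equation if we take $\lambda$ large, then $C$ large, and $c$ small. This gives the lower bound. The boundary condition implies $\int p\,dx=1$ at all times.

(a) Let $y^*$ be an upper bound for $y$, and let $\lambda=4\sup v^+$. Consider
\[
p^*=\|p_0\|_\infty\,e^{\lambda^2t/2}\big(1+e^{-\lambda(r-y^*)}\big).
\]
Then $\partial_tp^*\ge\frac12\Delta p^*$. Since $p^*$ does not depend on $z$, on the graph of $y$ we have
\[
N_y\cdot\nabla p^*+2vp^*=\partial_rp^*+2vp^*\le0 .
\]
The comparison principle gives $p\le p^*$.

(b) Choose a smooth function $\chi(r)$ which equals $r$ for $r\le y^*$ and is constant for $r\ge y^*+1$. Then
\[
\frac d{dt}\int_{D(y)}\chi p\,dx=-\frac12\int_{D(y)}\chi'\partial_rp\,dx=\frac12\int_{D(y)}\chi''p\,dx+\frac12\int_\T P(t,z,0)\,dz .
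\]
Integrate in time, using that $\chi$ is bounded above and $\chi''$ is bounded.

(c) Let $[\,\cdot\,]_j$ be the norm of $L^2(\R_+;H^j(\T))$. Testing \eqref{flat} with $P$ bounds $\sup_t[P]_0^2+\int_0^T[\nabla P]_0^2dt$. Now apply horizontal derivatives $\partial^\sigma$ with $|\sigma|\le k$ and test with $\partial^\sigma P$. The space $H^{k-1}(\T)$ is an algebra, and
\[
\|\partial^\sigma(\mathsf AF)-\mathsf A\partial^\sigma F\|\le C\|\mathsf A\|_{H^k}\|F\|_{H^{k-1}} .
\]
Therefore
\[
\frac d{dt}[P]_k^2+c[\nabla P]_k^2\le C[\nabla P]_k\big([\nabla P]_{k-1}+[P]_k\big).
\]
The calculation is justified by Fourier truncation in $z$ and uniqueness of energy solutions. Use $[\nabla P]_{k-1}\le\epsilon[\nabla P]_k+C_\epsilon[\nabla P]_0$ and Gronwall's inequality to bound $\sup_t[P]_k^2+\int_0^T[\nabla P]_k^2dt$. The trace inequality $\|P(\cdot,0)\|_{H^k}^2\le2[P]_k[\partial_hP]_k$ finishes the proof.
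\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pde}]
\emph{Uniqueness.} The density $\nu_0$ depends only on the initial data. Start \eqref{sys} from it, and let $m\to\infty$ slowly enough that $\theta_{n,m}\to0$. By Theorem \ref{thm:hl}, every regular solution is the limit of this one sequence.

For existence, given a function $g$ on $[0,T]\times\T$, let $y$ solve $\partial_t^2y=\Delta y-\kappa g$ with data $(y_0,v_0)$. Then solve \eqref{flat} and put $\cT g=P|_{h=0}$. In both settings below, $y$ satisfies the hypotheses of Lemma \ref{lem:lin}, uniformly over bounded sets of $g$. So $\cT$ is compact, by the $C^{1+\alpha/2,2+\alpha}$ bound. It is continuous, by compactness and uniqueness for the linear problem. At a fixed point, $\nabla^2y$, $\nabla v$ and $\partial_tv=\Delta y-\kappa g$ are H\"older continuous, so the solution is regular.

\emph{Proof of (ii).} Let $k=d+3$, and consider the closed convex set
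\[
\mathcal K=\big\{g\in C([0,T]\times\T):\ |g|\le M,\ \|g\|_{L^2(0,T;H^k)}\le M\big\}.
\]
Suppose $T\le T_0$ and $K\sqrt T M\le1$. For $g\in\mathcal K$, the energy estimate for the wave equation gives
\[
\sup_t\big(\|y\|_{H^{k+1}}+\|v\|_{H^k}\big)\le C_1,
\]
where $C_1$ depends only on $T_0$ and the data. By Sobolev embedding and the wave equation, Lemma \ref{lem:lin} applies. Parts (a) and (c) bound both norms of $\cT g$ by a constant depending only on $C_1$, $T_0$ and the data. Take $M$ to be this constant and $c=1/M$. Then $\cT$ maps $\mathcal K$ into itself, and Schauder's fixed point theorem gives a solution.

\emph{Proof of (i).} Let $d=2$ and $\mathcal X=C([0,T];C^{1+1/2}(\T))$. D'Alembert's formula gives
\begin{align}
(v\pm\partial_zy)(t,z)&=(v_0\pm y_0')(z\pm t)-\kappa\int_0^tg\big(s,z\pm(t-s)\big)\,ds,\label{dal1}\\
y(t,z)&=y^{\rm free}(t,z)-\frac\kappa2\int_0^t\int_{z-(t-s)}^{z+(t-s)}g(s,z')\,dz'\,ds,\label{dal2}
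\end{align}
where $y^{\rm free}$ is the unforced wave. By \eqref{dal1}, Lemma \ref{lem:lin} applies to every $g\in\mathcal X$. By Schaefer's fixed point theorem, it suffices to bound in $\mathcal X$ all solutions of $g=\lambda\cT g$ with $0\le\lambda\le1$.

Such a $g$ is nonnegative. So \eqref{dal1} and \eqref{dal2} bound $v$ and $y$ from above. Lemma \ref{lem:lin}(b) then bounds $\iint g$, and \eqref{dal2} bounds $y$ from below. Next, Lemma \ref{lem:lin}(a) bounds $P$, and hence $g$. By \eqref{dal1}, both $v$ and $\partial_zy$ are bounded.

Thus \eqref{flat} is uniformly parabolic with constants independent of $g$. To apply (D) up to $t=0$, extend $P$, $\mathsf A$ and $v$ to negative times by their initial values. This adds a bounded source term, and it preserves the zero flux condition because $p_0$ satisfies the boundary condition. The first part of (D), with $F=vPe_d$, bounds $P$ in a H\"older norm near $h=0$. By \eqref{dal1}, $v$ and $\partial_zy$ are then bounded in a H\"older norm in $(t,z)$. The second part of (D) now bounds $g$ in $C([0,T];C^{1+\alpha}(\T))$ for some $\alpha>0$. Finally, \eqref{dal1} and Lemma \ref{lem:lin} with this $\alpha$ bound $g$ in $C^{1+\alpha/2,2+\alpha}$, and therefore in $\mathcal X$.
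\end{proof}

\end{document}
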